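\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\ft}{\mathcal F_\theta}
\newcommand{\lt}{\Lambda_\theta}
\newcommand{\fa}{\mathfrak a}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\op}{\operatorname}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Stability of conformal measures]{Stability of conformal measures for Anosov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Zariski dense Anosov subgroup of a connected semisimple real algebraic group has only one conformal measure of each critical dimension. We prove the optimal quantitative form of this fact: the distance from an arbitrary probability measure to the Patterson-Sullivan measure is comparable to its failure to be conformal under a finite generating set. This holds in every rank and for every parabolic subgroup, both on the associated flag variety and on the Furstenberg boundary. Among finitely generated Zariski dense transverse subgroups, the estimate on the associated flag variety characterizes the Anosov ones. Relatively Anosov subgroups satisfy a H\"older version of it.
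\end{abstract}

\maketitle

\section{Introduction}
Let $\Ga$ be a non-elementary discrete group of isometries of a rank one symmetric space $X$, with critical exponent $\delta$. Patterson \cite{Pa} and Sullivan \cite{Su} constructed a conformal measure of dimension $\delta$ on its limit set. For convex cocompact groups there is no other one, even off the limit set.

\begin{thm}[Sullivan \cite{Su}]\label{sul}
A convex cocompact group $\Ga$ has exactly one conformal probability measure of dimension $\delta$ on $\partial X$.
\end{thm}

By compactness, it follows that an almost conformal measure is close to the Patterson-Sullivan measure. In this paper we determine how close it is, in arbitrary rank.

Let $G$ be a connected semisimple real algebraic group, with Cartan subspace $\fa$, set of simple roots $\Pi$ and Cartan projection $\mu:G\to\fa^+$. For a non-empty subset $\theta\subset\Pi$, let $\ft=G/P_\theta$ be the corresponding flag variety, and let $\fa_\theta^*\subset\fa^*$ be the span of the fundamental weights of the roots in $\theta$. Thus $\F:=\F_\Pi$ is the Furstenberg boundary. Let $\Ga<G$ be a Zariski dense discrete subgroup and $\psi\in\fa_\theta^*$. A probability measure $\nu$ on $\ft$ or on $\F$ is \emph{$(\Ga,\psi)$-conformal} if
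$$\ga_*\nu=J_\ga\,\nu\quad\text{for all }\ga\in\Ga,\qquad\text{where } J_\ga(\xi):=e^{\psi(\beta_\xi(e,\ga))}$$
and $\beta$ is the $\fa$-valued Busemann function. We call $\psi$ \emph{critical} if the series $\sum_{\ga}e^{-t\psi(\mu(\ga))}$ has abscissa of convergence $1$. If $\Ga$ is $\theta$-Anosov (\cite{La}, \cite{GW}), or more generally $\theta$-transverse, then each critical $\psi$ is the dimension of a conformal measure $\nu_\psi$ on the limit set $\lt\subset\ft$ (\cite{Q}, \cite{Sa}, \cite{CZZ1}, \cite{KOW}).

For $\Pi$-Anosov groups, Edwards, Lee and Oh \cite{ELO} proved that $\nu_\psi$ is the only $(\Ga,\psi)$-conformal measure on $\F$, provided $\op{rank}G\le3$. Lee and Oh \cite{LO} removed the restriction on the rank. For general $\theta$, uniqueness among measures on $\lt$ was studied in \cite{DK}, \cite{Sa}, \cite{CZZ1} and \cite{CZZ2}. Kim, Oh and Wang \cite{KOW} proved uniqueness on $\ft$ for $\theta$-transverse groups of divergence type. Recently Kim and Zimmer \cite{KZ} proved that a $\theta$-Anosov group has a unique $(\Ga,\psi)$-conformal measure $\tilde\nu_\psi$ on $\F$ as well. All of these results concern measures which are exactly conformal.

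For $0<\ka\le1$ and a compact metric space $Y$, let $\cH^\ka(Y)$ be the space of $\ka$-H\"older functions, with norm $\|u\|_\ka=\|u\|_\infty+[u]_\ka$. For a signed measure $\lambda$ on $Y$, set
$$\|\lambda\|_{-\ka}:=\sup\{|\lambda(u)|:\|u\|_\ka\le1\}.$$
For probability measures, $\|\nu-\nu'\|_{-1}$ is comparable to the Kantorovich distance. We equip the flag varieties with Riemannian metrics and fix a finite symmetric generating set $S$ of $\Ga$. The \emph{conformal defect} of a measure $\nu$ is
$$D_\ka(\nu):=\max_{s\in S}\|s_*\nu-J_s\,\nu\|_{-\ka}.$$
A probability measure is $(\Ga,\psi)$-conformal if and only if its defect vanishes.

\begin{thm}\label{main}
Let $\Ga<G$ be a Zariski dense $\theta$-Anosov subgroup and let $\psi\in\fa_\theta^*$ be critical.
\begin{enumerate}
\item For each $0<\ka\le1$, there exists $C\ge1$ such that every probability measure $\nu$ on $\ft$ satisfies
\begin{equation}\label{stab}
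C^{-1}D_\ka(\nu)\le\|\nu-\nu_\psi\|_{-\ka}\le C\,D_\ka(\nu).
\end{equation}
\item For each sufficiently small $\ka>0$, the same holds for probability measures on $\F$, with $\tilde\nu_\psi$ in place of $\nu_\psi$.
\end{enumerate}
\end{thm}

The measure $\nu$ need not be quasi-invariant, and nothing is assumed about its support. The case $D_\ka(\nu)=0$ recovers the uniqueness theorems of \cite{ELO}, \cite{LO}, \cite{KOW} and \cite{KZ} for Anosov groups, and our proof does not use them. To our knowledge, \eqref{stab} is new even in the setting of Theorem \ref{sul}.

Theorem \ref{main} also locates the conformal measures of all other dimensions, whether or not they are critical or unique. (See \cite{EO} for the existence of non-critical ones.)

\begin{cor}\label{cor}
In the setting of Theorem \ref{main}(1), there exists $C\ge1$ such that for every $\varphi\in\fa_\theta^*$ and every $(\Ga,\varphi)$-conformal measure $\nu$ on $\ft$,
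$$C^{-1}\min(1,\|\varphi-\psi\|)\le\|\nu-\nu_\psi\|_{-\ka}\le C\min(1,\|\varphi-\psi\|).$$
In the setting of Theorem \ref{main}(2), the same holds on $\F$ for every $\varphi\in\fa^*$, with $\tilde\nu_\psi$ in place of $\nu_\psi$.
\end{cor}

In view of \cite{KOW}, one may hope that \eqref{stab} extends to transverse groups of divergence type. In fact it holds only for Anosov groups.

\begin{thm}\label{char}
Let $\Ga<G$ be a finitely generated Zariski dense $\theta$-transverse subgroup, let $\psi\in\fa_\theta^*$ be critical, and let $0<\ka\le1$.
\begin{enumerate}
\item There exists $C$ such that \eqref{stab} holds for all probability measures on $\ft$ if and only if $\Ga$ is $\theta$-Anosov.
\item If $\Ga$ is relatively $\theta$-Anosov, there exist $C,\tau>0$ such that every probability measure $\nu$ on $\ft$ satisfies
$\|\nu-\nu_\psi\|_{-\ka}\le C\,D_\ka(\nu)^\tau$.
\end{enumerate}
\end{thm}

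Some restriction on $\ka$ in Theorem \ref{main}(2) is also necessary: the estimate on $\F$ can fail for $\ka=1$ (Proposition \ref{ex}).

The proof of Theorem \ref{main}(1) uses a transfer operator built from the expansion of $\Ga$ at its limit set, in the tradition of Bowen \cite{Bo} and Sullivan \cite{Su2}. We let this operator act on functions on all of $\ft$. Zariski density makes its leading eigenfunction positive everywhere, and this bounds the mass of $\nu$ away from $\lt$ by the defect. On $\F$ there may be no expansion. There we realize $\nu_\psi$ as a stationary measure by the method of Connell and Muchnik \cite{CM}, in the form giving an exponential moment which Li obtained in rank one \cite[Appendix]{LNP}. We then apply Le Page's spectral gap \cite{LP}. For Theorem \ref{char}(1), we show that \eqref{stab} implies a weighted isoperimetric inequality on $\Ga$, which fails at every non-conical limit point. This step is modeled on Sullivan's observation that, in rank one, the limit set of a group which is not convex cocompact carries conformal measures of dimension larger than $\delta$ \cite{Su3}.

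\medskip

We have not determined the best exponents in the H\"older statements.

\noindent{\bf Open problem:} What are the optimal range of $\ka$ in Theorem \ref{main}(2) and the optimal $\tau$ in Theorem \ref{char}(2)?

\section{Transverse groups and the conformal defect}
Fix a minimal parabolic subgroup $P=MAN$ and a Cartan decomposition $G=K(\exp\fa^+)K$. The Iwasawa cocycle $\sigma:G\times\F\to\fa$ is given by $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$, and $\beta_\xi(e,g)=-\sigma(g^{-1},\xi)$. For $\psi\in\fa_\theta^*$, the cocycle
$$c(g,\xi):=\psi(\sigma(g,\xi))$$
depends only on the image $\xi_\theta\in\ft$ of $\xi$, and $J_g=e^{-c(g^{-1},\cdot)}$. We write $f\ll g$ if $f\le Cg$ for some constant $C$.

The formula
$$\pi(g)u(\xi):=J_g(\xi)\,u(g^{-1}\xi)$$
defines a representation by bounded operators on $\cH^\ka(\ft)$ and on $\cH^\ka(\F)$. Since $\lambda(\pi(s)u-u)=(J_s\lambda-s_*\lambda)(u\circ s^{-1})$, the defect $D_\ka(\lambda)$ of a signed measure $\lambda$ is comparable to
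\begin{equation}\label{def2}
\max_{s\in S}\ \sup_{\|u\|_\ka\le1}|\lambda(\pi(s)u-u)|.
\end{equation}
In particular, $D_\ka$ is a seminorm which vanishes on conformal measures and satisfies $D_\ka(\lambda)\ll\|\lambda\|_{-\ka}$. This proves the first inequality in \eqref{stab}. We will often use the identity
\begin{equation}\label{tele}
\pi(s_1\cdots s_n)-1=\sum_{k=1}^n(\pi(s_k)-1)\,\pi(s_{k+1}\cdots s_n).
\end{equation}

\subsection*{Transverse groups}
We refer to \cite{KLP}, \cite{CZZ1} and \cite{KOW} for the following. A sequence $g_j\in k_j\exp(\mu(g_j))K$, with $k_j\in K$, converges to $x\in\ft$ if $\alpha(\mu(g_j))\to\infty$ for all $\alpha\in\theta$ and $k_jP_\theta\to x$. The limit set $\lt$ consists of the limits of sequences in $\Ga$. Let $\op i$ be the opposition involution. The group $\Ga$ is \emph{$\theta$-transverse} if $\alpha\circ\mu$ is proper on $\Ga$ for each $\alpha\in\theta$, and distinct points of $\La_{\theta\cup\op i(\theta)}$ are in general position.

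In the rest of the paper, $\Ga$ is finitely generated, Zariski dense and $\theta$-transverse, and $\psi\in\fa_\theta^*$ is critical. Then $\Ga$ acts on $\lt\simeq\La_{\op i(\theta)}$ as a non-elementary convergence group, and for any $x,y\in\lt$ there is a sequence with $\ga_j\to x$ and $\ga_j^{-1}\to y$. In each flag variety, the limit set is the unique minimal set and is Zariski dense \cite{Ben}. For $y\in\lt$, let $Z(y)\subset\ft$ be the closed set of flags not in general position with the point of $\La_{\op i(\theta)}$ corresponding to $y$. Transversality and Zariski density give
\begin{equation}\label{Z}
Z(y)\cap\lt=\{y\}\quad\text{and}\quad\bigcap_{y\in\lt}Z(y)=\emptyset.
\end{equation}

A point $x\in\lt$ is \emph{conical} if there is a sequence $\ga_j\to x$ such that $\ga_j^{-1}$ and $\ga_j^{-1}x$ converge to different points. It is \emph{bounded parabolic} if its stabilizer is parabolic and acts cocompactly on $\lt-\{x\}$. The group $\Ga$ is $\theta$-Anosov if and only if all limit points are conical \cite{KLP}. It is \emph{relatively $\theta$-Anosov} if each limit point is either conical or bounded parabolic with finitely generated stabilizer. We regard Anosov groups as relatively Anosov.

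\subsection*{Contraction}
For $\alpha\in\theta$, there is a proximal irreducible representation $(\varrho_\alpha,V_\alpha)$ whose highest weight $\omega_\alpha$ is a positive multiple of the fundamental weight of $\alpha$; see \cite{BQ}. These representations give an equivariant embedding $\xi\mapsto(\xi_\alpha)$ of $\ft$ in $\prod_{\alpha\in\theta}\mathbb P(V_\alpha)$. For suitable Euclidean norms and any unit vector $v\in\xi_\alpha$,
\begin{equation}\label{tits}
\omega_\alpha(\mu(g))=\log\|\varrho_\alpha(g)\|\quad\text{and}\quad\omega_\alpha(\sigma(g,\xi))=\log\|\varrho_\alpha(g)v\|.
\end{equation}
The derivative of $\varrho_\alpha(g)$ at the point $\xi_\alpha\in\mathbb P(V_\alpha)$ has norm at most
\begin{equation}\label{der}
\|\varrho_\alpha(g)\|^2/\|\varrho_\alpha(g)v\|^2.
\end{equation}
Set $\omega=\sum_{\alpha\in\theta}\omega_\alpha$. We say that $\ga$ \emph{contracts} a set $U\subset\ft$ if
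$$d(\ga\xi,\ga\xi')\le\tfrac12d(\xi,\xi')\quad\text{and}\quad d(\ga\xi,\lt)\le\tfrac12d(\xi,\lt)\quad\text{for all }\xi,\xi'\in U.$$

\begin{lem}\label{contr}
Suppose that $\ga_j\to x$ and $\ga_j^{-1}\to y$, and let $Q\subset\ft-Z(y)$ be compact. Then:
\begin{enumerate}
\item $\ga_j\xi\to x$ uniformly for $\xi\in Q$, and $\ga_j$ contracts $Q$ for all large $j$;
\item the functions $c(\ga_j,\cdot)-\psi(\mu(\ga_j))$ are bounded in $\cH^1(Q)$;
\item $\omega(\mu(s\ga_j)-\mu(\ga_j))\to\omega(\sigma(s,x))$ for each $s\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
Every limit of $\varrho_\alpha(\ga_j)/\|\varrho_\alpha(\ga_j)\|$ is a rank one operator with image $x_\alpha$, whose kernel does not contain $\xi_\alpha$ for any $\xi\notin Z(y)$. With \eqref{tits}, this gives (2) and (3). It also shows that, on a closed $\e$-neighborhood of $Q$, the maps $\ga_j$ converge to the constant $x$ with Lipschitz constants tending to $0$. If $\xi\in Q$ and $d(\xi,\lt)\le\e$, we obtain $d(\ga_j\xi,\lt)\le\frac12d(\xi,\lt)$ by comparing $\xi$ with a nearest limit point. If $d(\xi,\lt)>\e$, we use $d(\ga_j\xi,x)\le\e/2$.
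\end{proof}

The next result is needed only in the presence of parabolic points.

\begin{thm}[\cite{CZZ2}, \cite{ZZ}]\label{rel}
Let $\Ga$ be relatively $\theta$-Anosov. Then $\nu_\psi$-almost every point is conical. If $H$ is the stabilizer of a parabolic point, with word length $|\cdot|_H$, then
$\sum_{h\in H}e^{-(1-\eta)\psi(\mu(h))}<\infty$ for some $\eta>0$. Moreover, $\psi(\mu(h))$, $\omega(\mu(h))$ and $\log(1+|h|_H)$ are comparable on $H$ up to additive and multiplicative constants.
\end{thm}

\section{Stability on the $\theta$-boundary}
In this section, $\Ga$ is relatively $\theta$-Anosov and $0<\ka\le1$.

\subsection*{The transfer operator}
Given a countable family of elements $g_i\in\Ga$ and Lipschitz functions $\chi_i\ge0$ on $\ft$, set
$$Lu:=\sum_i\pi(g_i^{-1})(\chi_iu)=\sum_ia_i\cdot(u\circ g_i),\quad\text{where }a_i:=e^{-c(g_i,\cdot)}\,(\chi_i\circ g_i).$$
A \emph{step} is a move from $\xi$ to $g_i\xi$ with $a_i(\xi)>0$.

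\begin{prop}\label{family}
The family can be chosen so that:
\begin{enumerate}
\item $\sum_i\chi_i\le1$ on $\ft$, with equality at all conical points;
\item $g_i$ contracts $\{a_i>0\}$, and $\|a_i\|_1\ll e^{-\psi(\mu(g_i))}$;
\item from any $\xi\in\ft$, any open set meeting $\lt$ can be reached in finitely many steps;
\item apart from finitely many members, $(g_i)$ is a finite union of subsets of stabilizers of parabolic points. In particular, the family is finite if $\Ga$ is $\theta$-Anosov.
\end{enumerate}
\end{prop}
\begin{proof}
We first choose an open neighborhood $V_x\subset\ft$ of each $x\in\lt$. If $x$ is conical, Lemma \ref{contr} and \eqref{Z} provide $V_x$ and $g_x\in\Ga$ such that $g_x$ contracts $g_x^{-1}V_x$.

Suppose that $x$ is parabolic, with stabilizer $H$. As $h\to\infty$ in $H$, both $h$ and $h^{-1}$ converge to $x\in Z(x)$. Hence $H$ acts properly on $\ft-Z(x)$, by Lemma \ref{contr}. Choose a Lipschitz function $b\ge0$ with compact support in $\ft-Z(x)$ such that $B:=\sum_{h\in H}b\circ h^{-1}\ge1$ on $\lt-\{x\}$, and put $b_x=b/\max(1,B)$. This function is Lipschitz, and its $H$-translates have supports of bounded multiplicity. Their sum is at most $1$, and equals $1$ on $\lt-\{x\}$. All but finitely many $h\in H$ contract $\op{supp}b_x$. We take $V_x$ disjoint from $h(\op{supp}b_x)$ for the exceptional $h$.

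Choose finitely many points $x$ and Lipschitz functions $\zeta_x\ge0$ supported in $V_x$ such that $\sum\zeta_x\le1$, with equality on $\lt$. Consider the pairs
$$(g_x,\zeta_x)\ \text{ for $x$ conical},\qquad(h,\ \zeta_x\cdot(b_x\circ h^{-1}))\ \text{ for $x$ parabolic and }h\in\op{Stab}(x).$$
They satisfy (1), (2) and (4), the norm bound coming from Lemma \ref{contr}(2). The functions $\chi_i\circ g_i$ are uniformly Lipschitz and the supports of the $\chi_i$ have bounded multiplicity. So there is $\e>0$ such that
\begin{equation}\label{ball}
\text{for each conical $x$, some $a_i$ is positive on the ball }B(g_i^{-1}x,\e).
\end{equation}

We now enlarge the family. Given $(\xi,x)\in\ft\times\lt$, use \eqref{Z} to find $y\in\lt$ with $\xi\notin Z(y)$, and take $\ga_j\to x$ with $\ga_j^{-1}\to y$. For large $j$, the element $\ga_j$ contracts an open neighborhood of $\xi$ and maps it into $B(x,\e/2)$. By compactness, we obtain finitely many pairs $(g,U)$, with $U$ open and contracted by $g$, such that for every $(\xi,x)$ one of them satisfies $\xi\in U$ and $d(g\xi,x)<\e$. For each pair, choose a Lipschitz function $\chi\ge0$ with $\{\chi>0\}=gU$, in such a way that the sum $\chi_0$ of these functions is at most $1/2$. Add the pairs $(g,\chi)$ to the family, and multiply the earlier functions by $1-\chi_0$. This preserves (1), (2), (4) and \eqref{ball}.

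Let $x_0$ be conical. Applying \eqref{ball} repeatedly, we get conical points $x_k=g_{i_k}^{-1}x_{k-1}$ with $a_{i_k}>0$ on $B(x_k,\e)$. From any $\xi$, one step leads into $B(x_n,\e)$. The steps $g_{i_n},\dots,g_{i_1}$ then lead into $B(x_0,2^{-n}\e)$. As conical points are dense in $\lt$, this proves (3).
\end{proof}

Fix such a family. By (2), (4) and Theorem \ref{rel}, we have $\sum_i\|a_i\|_1<\infty$. By (1) and the conformality of $\nu_\psi$,
\begin{equation}\label{inv}
\nu_\psi(Lu)=\nu_\psi(u)\quad\text{for all }u\in C(\ft).
\end{equation}

\begin{prop}\label{gap}
There is a Lipschitz function $f>0$ on $\ft$ with $Lf=f$. Every $u\in\cH^\ka(\ft)$ with $\nu_\psi(u)=0$ can be written as $u=v-Lv$ with $\|v\|_\ka\ll\|u\|_\ka$.
\end{prop}
\begin{proof}
Let $r=\lim\|L^n1\|_\infty^{1/n}$ be the spectral radius of $L$ on $C(\ft)$. By \eqref{inv}, $r\ge1$. For $\xi,\xi'\in\ft$,
$$|Lu(\xi)-Lu(\xi')|\le\sum_i\min(a_i(\xi),a_i(\xi'))\,|u(g_i\xi)-u(g_i\xi')|+C\|u\|_\infty d(\xi,\xi')^\ka.$$
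If the minimum is positive, then $d(g_i\xi,g_i\xi')\le\frac12d(\xi,\xi')$. By induction,
$$|L^nu(\xi)-L^nu(\xi')|\le\big(2^{-n\ka}L^n1(\xi)\,[u]_\ka+C_n\|u\|_\infty\big)\,d(\xi,\xi')^\ka.$$
The unit ball of $\cH^\ka(\ft)$ is relatively compact in $C(\ft)$. Hennion's theorem \cite{He} therefore shows that the essential spectral radius of $L$ on $\cH^\ka(\ft)$ is at most $2^{-\ka}r$.

For $z>r$, put $w_z=\sum_{n\ge0}z^{-n-1}L^n1\ge1/z$. Since
$$Lw_z=zw_z-1\le(z-\|w_z\|_\infty^{-1})\,w_z,$$
we have $\|w_z\|_\infty\ge(z-r)^{-1}$. On the other hand, $w_z=(z-L)^{-1}1$ extends to a meromorphic function on $|z|>r/2$ with values in $\cH^1(\ft)$. It thus has a pole at $r$, and its leading coefficient there is a non-zero Lipschitz function $f\ge0$ with $Lf=rf$.

If $f$ vanished on $\lt$, we would have $f\ll d(\cdot,\lt)$. This gives $r^nf=L^nf\ll2^{-n}L^n1$, which is impossible. So $f$ is positive on an open set meeting $\lt$, and Proposition \ref{family}(3) gives $f>0$ everywhere. Now \eqref{inv} yields $r=1$.

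Suppose that $u$ is continuous and real, and $Lu=u$. Then $(u/f)(\xi)$ is an average, with positive weights, of the values of $u/f$ at the points reached from $\xi$ in one step. The closed set where $u/f$ is maximal is thus stable under steps, so it contains $\lt$. The same is true of the set where $u/f$ is minimal. Hence $u/f$ is constant.

The operator $1-L$ on $\cH^\ka(\ft)$ is Fredholm of index $0$, and we have shown that its kernel is a line. Its range is therefore a closed hyperplane, which equals $\ker\nu_\psi$ by \eqref{inv}. The bound on $v$ follows from the open mapping theorem.
\end{proof}

\subsection*{Proof of Theorems \ref{main}(1) and \ref{char}(2)}
Let $\nu$ be a probability measure on $\ft$. Suppose that a continuous function $\Theta\le1$ and a number $E\ge0$ satisfy
\begin{equation}\label{E}
|\nu(Lv)-\nu(\Theta v)|\le E\,\|v\|_\ka\quad\text{for all }v\in\cH^\ka(\ft).
\end{equation}
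Taking $v=f$ gives $\nu((1-\Theta)f)\ll E$. Since $\min f>0$ and $1-\Theta\ge0$, it follows that $\nu(1-\Theta)\ll E$. Given $u\in\cH^\ka(\ft)$, write $u-\nu_\psi(u)=v-Lv$ as in Proposition \ref{gap}. Then
$$|\nu(u)-\nu_\psi(u)|\le|\nu((1-\Theta)v)|+|\nu(\Theta v-Lv)|\ll E\,\|u\|_\ka.$$
Hence \eqref{E} implies $\|\nu-\nu_\psi\|_{-\ka}\ll E$, with a constant independent of $\Theta$.

If $\Ga$ is $\theta$-Anosov, the family is finite. By \eqref{def2} and \eqref{tele}, the bound \eqref{E} holds with $\Theta=\sum_i\chi_i$ and $E\ll D_\ka(\nu)$. This proves Theorem \ref{main}(1).

In general, let $R\ge0$ and let $\Theta$ be the sum of those $\chi_i$ for which $\psi(\mu(g_i))\le R$. By Theorem \ref{rel}, there are $O(e^R)$ such indices, and the remaining ones contribute $O(e^{-\eta R}\|v\|_\infty)$ to $Lv$. Suppose that $\psi(\mu(g_i))\le R$ and that $g_i$ lies in one of the finitely many stabilizers $H$. By Theorem \ref{rel} again, $g_i^{-1}$ is a word of length $e^{O(R+1)}$ in the generators of $H$, and each subword $q$ satisfies $\omega(\mu(q^{\pm1}))=O(R+1)$. By \eqref{tits} and \eqref{der}, both $\|\chi_i\|_1$ and the norm of $\pi(q)$ on $\cH^\ka(\ft)$ are at most $e^{O(R+1)}$. Applying \eqref{tele} to these words, we obtain \eqref{E} with
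$$E\ll e^{C_0R}D_\ka(\nu)+e^{-\eta R}$$
for some $C_0>0$. Optimizing in $R$ proves Theorem \ref{char}(2) with $\tau=\eta/(C_0+\eta)$. \qed

\section{Stationarity of conformal measures for Anosov groups}
In this section and the next, $\Ga$ is $\theta$-Anosov. Then $\Ga$ is word hyperbolic, and we identify $\partial\Ga$ with $\lt$. Let $|\cdot|$ be the word length for $S$ and $(\cdot|\cdot)$ the Gromov product at $e$. We recall the following standard facts (see \cite{GW}, \cite{BCLS}, \cite{Sa}, \cite{KOW}), the last of which follows from the shadow lemma. There are $a,b>0$ such that
\begin{gather}
d(x,x')\ll e^{-b(x|x')}\ \text{ for }x,x'\in\lt,\qquad \psi(\mu(\ga))\ge a|\ga|-O(1),\label{A1}\\
\psi(\mu(pq))=\psi(\mu(p))+\psi(\mu(q))+O(1)\quad\text{if }|pq|=|p|+|q|,\label{A2}\\
\sum_{|\ga|=n}e^{-\psi(\mu(\ga))}\ll1.\label{A3}
\end{gather}
Set $K_\ga:=e^{-\psi(\mu(\ga))}J_\ga$. Let $\mathcal O(\ga)\subset\lt$ be the set of endpoints of geodesic rays from $e$ through $\ga$.

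\begin{lem}\label{kernel}
For $x,x'\in\lt$, $\ga\in\Ga$ and $0\le k\le n$, we have:
\begin{enumerate}
\item $K_\ga(x)\gg1$ if $x\in\mathcal O(\ga)$;
\item $\sum K_\ga(x)\ll e^{-a(n-k)}$, where the sum is over all $\ga$ with $|\ga|=n$ and $\lfloor(\ga|x)\rfloor=k$;
\item $|\log J_\ga(x)-\log J_\ga(x')|\ll e^{b(|\ga|-(x|x'))}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{contr}(2) and \eqref{Z}, we have $c(g,y)=\psi(\mu(g))+O(1)$ for $g\in\Ga$ and $y\in\lt$ with $(g^{-1}|y)$ bounded. Write $\ga=pq$ with $|\ga|=|p|+|q|$ and $|p|=\lfloor(\ga|x)\rfloor$. Then $(p^{-1}|p^{-1}x)$ and $(q|p^{-1}x)$ are bounded, so
$$\log J_\ga(x)=c(p,p^{-1}x)-c(q^{-1},p^{-1}x)=\psi(\mu(p))-\psi(\mu(q^{-1}))+O(1).$$
By \eqref{A2}, $\log K_\ga(x)=-\psi(\mu(q))-\psi(\mu(q^{-1}))+O(1)$. This gives (1). For given $x$ and $k$ there are boundedly many possible $p$, so (2) follows from \eqref{A1} and \eqref{A3}.

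For (3), let $\ga=s_1\cdots s_n$ be a geodesic word and $p_j=s_1\cdots s_j$. Then $\log J_\ga(x)=\sum_j\log J_{s_j}(p_{j-1}^{-1}x)$, and $d(p_j^{-1}x,p_j^{-1}x')\ll e^{b(j-(x|x'))}$ by \eqref{A1}. Summing over $j$ proves (3).
\end{proof}

The proof of the next proposition follows the scheme of \cite{CM} and \cite[Appendix]{LNP}. The pointwise bound on $m$ will be important for us.

\begin{prop}\label{walk}
There exist $\eta>0$ and a probability measure $m$ on $\Ga$, positive on $S$, such that
$$\sum_{\ga\in\Ga}m(\ga)J_\ga=1\ \text{ on }\lt\qquad\text{and}\qquad m(\ga)\ll e^{-\eta|\ga|-\psi(\mu(\ga))}.$$
\end{prop}
\begin{proof}
Fix $d_0$ such that, for $x'\in\mathcal O(\ga)$, we have $(x|x')\ge(\ga|x)-d_0$ for all $x\in\lt$ and $(x|x')\ge|\ga|-d_0$ for all $x\in\mathcal O(\ga)$. Choose $t_0>0$ so that $R_0:=1-t_0\sum_{s\in S}J_s\ge3/4$. For an integer $N\ge1$ and $t>0$, define functions on $\lt$ recursively by
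$$Q_j=\sum_{|\ga|=jN}\Big(\inf_{\mathcal O(\ga)}R_j\Big)K_\ga,\qquad R_{j+1}=R_j-tQ_j,$$
omitting the terms with $\mathcal O(\ga)=\emptyset$. We claim that there are $c_1,C_1>0$, depending only on Lemma \ref{kernel}, such that for $t=1/(2C_1)$ and large $N$,
\begin{equation}\label{Q}
c_1R_j\le Q_j\le C_1R_j\quad\text{for all }j\ge0.
\end{equation}

Assume this for all indices $i<j$, so that $0<R_i/2\le R_{i+1}\le R_i$. We first show that for $0\le l\le j$,
\begin{equation}\label{osc}
|R_l(x)-R_l(x')|\le\tfrac12R_l(x)\quad\text{whenever }(x|x')\ge lN-d_0.
\end{equation}
This is clear for $l=0$. For $0\le i<l$, Lemma \ref{kernel}(3) gives
$$t|Q_i(x)-Q_i(x')|\ll e^{-b(l-i)N}\,tQ_i(x)\le(2e^{-bN})^{l-i}R_l(x).$$
Likewise $|R_0(x)-R_0(x')|\ll(2e^{-bN})^lR_l(x)$. The implied constants do not depend on $N$ or $j$, so summing gives \eqref{osc} for large $N$.

Given $x$, keep in $Q_j(x)$ a single term with $x\in\mathcal O(\ga)$. Then \eqref{osc} and Lemma \ref{kernel}(1) give the lower bound in \eqref{Q}. For the upper bound, let $|\ga|=jN$, $k=\lfloor(\ga|x)\rfloor$ and $l=\lfloor k/N\rfloor$. For $x'\in\mathcal O(\ga)$, we have by \eqref{osc}
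$$R_j(x')\le R_l(x')\le2R_l(x)\le2^{j-l+1}R_j(x)\le4e^{a(jN-k)/2}R_j(x),$$
provided $N\ge(2\log2)/a$. Summing over $k$ with Lemma \ref{kernel}(2) completes the proof of \eqref{Q}.

It follows that $0<R_j\le(1-tc_1)^j$, and hence
$$1=t_0\sum_{s\in S}J_s+t\sum_{j\ge0}Q_j\quad\text{on }\lt.$$
Let $m(\ga)$ be the coefficient of $J_\ga$ on the right. It satisfies the required bound. Integrating against $\nu_\psi$ shows that $m$ has mass one.
\end{proof}

\section{Proof of Theorem \ref{main}}
It remains to prove part (2). Let $m$ be as in Proposition \ref{walk}, and set
$$\mathsf Pu(\xi)=\sum_{\ga\in\Ga}m(\ga)\,u(\ga\xi)\quad\text{for }u\in C(\F).$$
By \eqref{A3}, the measure $m$ has a finite exponential moment. Its support generates the Zariski dense group $\Ga$ as a semigroup. The following theorem holds under these two hypotheses.

\begin{thm}[Le Page \cite{LP}; see {\cite[Ch. 10, 11, 13]{BQ}}]\label{lp}
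There is a unique $m$-stationary probability measure $\nu_m$ on $\F$. For each sufficiently small $\ka>0$, there is $\e>0$ such that
$$\|\mathsf P^nu-\nu_m(u)\|_\ka\ll e^{-\e n}\|u\|_\ka\quad\text{for all }u\in\cH^\ka(\F)\text{ and }n\ge0.$$
\end{thm}

We show next that almost conformal measures are almost stationary.

\begin{prop}\label{almost}
For each sufficiently small $\ka>0$, every probability measure $\nu$ on $\F$ and every $u\in\cH^\ka(\F)$ satisfy
$$|\nu(u-\mathsf Pu)|\ll D_\ka(\nu)\,\|u\|_\ka.$$
\end{prop}
\begin{proof}
For a function $v$ on $\ft\times\F$ or on $\lt\times\F$, set $\pi(g)v(x,\xi)=J_g(x)v(g^{-1}x,g^{-1}\xi)$. We regard $u$ as a function of the second variable. Then $\pi(\ga)(u\circ\ga)=J_\ga u$, so Proposition \ref{walk} gives
$$u-\mathsf Pu=\sum_{\ga}m(\ga)\,(\pi(\ga)-1)(u\circ\ga)\quad\text{on }\lt\times\F.$$
For each $\ga$, fix a geodesic word $s_1\cdots s_n$, and put $p_k=s_1\cdots s_k$ and $q_k=s_{k+1}\cdots s_n$. By \eqref{tele},
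\begin{equation}\label{cob}
u-\mathsf Pu=\sum_{s\in S}(\pi(s)-1)v_s,\quad\text{where }\ v_s(x,\xi):=\sum_\ga\sum_{k:\,s_k=s}m(\ga)J_{q_k}(x)\,u(p_k\xi).
\end{equation}

We check that $v_s$ converges in $\cH^\ka(\lt\times\F)$. For fixed $k\le n$ and $x\in\lt$, Proposition \ref{walk}, \eqref{A2}, \eqref{A3} and Lemma \ref{kernel}(2) yield
$$\sum_{|\ga|=n}m(\ga)J_{q_k}(x)\ll e^{-\eta n}\sum_{|p|=k}e^{-\psi(\mu(p))}\sum_{|q|=n-k}K_q(x)\ll e^{-\eta n}.$$
There is $B>1$ such that, for $|g|\le n$, the map $g:\F\to\F$ and the function $\log J_g$ are $B^n$-Lipschitz. For such $g$, we have $[u\circ g]_\ka\le B^{\ka n}[u]_\ka$ and
\begin{align*}
|J_g(x)-J_g(x')|&\le(J_g(x)+J_g(x'))\min(1,B^nd(x,x'))\\
&\le(J_g(x)+J_g(x'))\,B^{\ka n}d(x,x')^\ka.
\end{align*}
So the terms of $v_s$ with given $n$ and $k$ add up to a function of norm $O(e^{-\eta n}B^{\ka n}\|u\|_\ka)$. If $B^\ka<e^\eta$, summing over $k\le n$ gives $\|v_s\|_\ka\ll\|u\|_\ka$.

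Extend each $v_s$ to $\ft\times\F$ without increasing its norm, by McShane's extension. The difference of the two sides of \eqref{cob} is then a function of norm $O(\|u\|_\ka)$ which vanishes on $\lt\times\F$. Set $\bar v_s(\xi)=v_s(\xi_\theta,\xi)$. Since $\xi\mapsto(\xi_\theta,\xi)$ is equivariant, for all $\xi\in\F$ we get
$$\Big|(u-\mathsf Pu)(\xi)-\sum_{s\in S}(\pi(s)-1)\bar v_s(\xi)\Big|\ll\|u\|_\ka\,d(\xi_\theta,\lt)^\ka.$$
We integrate against $\nu$. By \eqref{def2}, the sum over $S$ contributes $O(D_\ka(\nu)\|u\|_\ka)$. Let $\nu_\theta$ be the projection of $\nu$ to $\ft$. The function $d(\cdot,\lt)^\ka$ is $\ka$-H\"older and vanishes on $\op{supp}\nu_\psi$. Hence Theorem \ref{main}(1) gives
$$\int d(\xi_\theta,\lt)^\ka\,d\nu(\xi)\ll\|\nu_\theta-\nu_\psi\|_{-\ka}\ll D_\ka(\nu_\theta)\ll D_\ka(\nu),$$
which completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{main}(2)}
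For $u\in\cH^\ka(\F)$, put $v=\sum_{n\ge0}(\mathsf P^nu-\nu_m(u))$. By Theorem \ref{lp}, $\|v\|_\ka\ll\|u\|_\ka$ and $u-\nu_m(u)=v-\mathsf Pv$. Proposition \ref{almost} now shows that every probability measure $\nu$ on $\F$ satisfies
$$\|\nu-\nu_m\|_{-\ka}\ll D_\ka(\nu).$$
In particular, any $(\Ga,\psi)$-conformal measure on $\F$ equals $\nu_m$.

As in \cite{KZ}, the existence of such a measure follows from the amenability of the action on $(\partial\Ga,\nu_\psi)$ \cite{Ad}. Indeed, amenability provides an equivariant measurable family of probability measures $\lambda_x$ on the fibers of $\F\to\ft$, and $\int\lambda_x\,d\nu_\psi(x)$ is conformal. Hence $\nu_m=\tilde\nu_\psi$. \qed

\subsection*{Proof of Corollary \ref{cor}}
Write $\nu_0$ for $\nu_\psi$ or $\tilde\nu_\psi$. If $\nu$ is $(\Ga,\varphi)$-conformal, then
\begin{equation}\label{phi}
s_*\nu-J_s\nu=\big(e^{(\varphi-\psi)(\beta_\cdot(e,s))}-1\big)J_s\,\nu.
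\end{equation}
So $D_\ka(\nu)\ll\|\varphi-\psi\|$ when $\|\varphi-\psi\|\le1$, and the upper bound follows from Theorem \ref{main}.

Suppose that the lower bound fails. Then there are $(\Ga,\varphi_j)$-conformal measures $\nu_j$ with $\varphi_j\ne\psi$ and $\|\nu_j-\nu_0\|_{-\ka}=o(\min(1,\|\varphi_j-\psi\|))$. We may assume that $(\varphi_j-\psi)/\|\varphi_j-\psi\|$ converges to some $\phi\ne0$. We claim that
$$\phi(\beta_\xi(e,s))=0\quad\text{for all }s\in S\text{ and }\xi\in\op{supp}\nu_0.$$
After passing to a subsequence, there are three cases. If $\varphi_j\to\psi$, divide \eqref{phi} by $\|\varphi_j-\psi\|$ and use $D_\ka(\nu_j)=o(\|\varphi_j-\psi\|)$. If $\varphi_j$ has another finite limit, pass to the limit in \eqref{phi}. If $\varphi_j\to\infty$, the identity $\int e^{\varphi_j(\beta_\xi(e,s))}d\nu_j=1$ forces $\phi(\beta_\xi(e,s))\le0$ on $\op{supp}\nu_0$. Equality then follows from $\beta_\xi(e,s)=-\beta_{s^{-1}\xi}(e,s^{-1})$.

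By the cocycle relation, $\phi(\beta_\xi(e,\ga))=0$ for all $\ga\in\Ga$ and all $\xi$ in the limit set. Taking $\ga$ loxodromic and $\xi$ its attracting fixed point, we see that $\phi$ vanishes on the Jordan projection of $\ga$. These projections span $\fa$ by \cite{Ben}, so $\phi=0$, a contradiction. \qed

\section{Proof of Theorem \ref{char}}
It remains to show that \eqref{stab} forces $\Ga$ to be Anosov. Here $\Ga$ is again any finitely generated Zariski dense $\theta$-transverse group.

\subsection*{An isoperimetric inequality}
Let $Y$ be $\ft$ or $\F$, and let $\La\subset Y$ be the limit set. It is infinite and minimal, hence perfect. Call $x\in\La$ \emph{free} if its stabilizer in $\Ga$ acts trivially on $Y$. A proper subvariety of $Y$ meets $\La$ in a nowhere dense subset, since otherwise finitely many of its translates would cover the Zariski dense set $\La$. By Baire's theorem, the free points outside any given countable set are dense in $\La$.

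A unit vector at $x\in\La$ is \emph{tangent to $\La$} if it is a limit of directions from $x$ to points of $\La-\{x\}$ tending to $x$. Let $\mathcal T$ be the set of limits of sequences $v_j$, where $v_j$ is tangent to $\La$ at a free point $x_j$ and the orbits $\Ga x_j$ are pairwise distinct. By the previous paragraph, every $x\in\La$ is the base point of some $v\in\mathcal T$. For such a vector, define
$$W_v(\ga):=e^{-c(\ga,x)}\,\|d\ga(v)\|^\ka\qquad(\ga\in\Ga).$$

\begin{prop}\label{iso}
Let $\nu_0$ be a $(\Ga,\psi)$-conformal measure on $Y$, and suppose that $\|\nu-\nu_0\|_{-\ka}\ll D_\ka(\nu)$ for all probability measures $\nu$ on $Y$. Then for all $v\in\mathcal T$ and all finitely supported $F:\Ga\to[0,\infty)$,
\begin{equation}\label{isop}
\sum_{\ga}F(\ga)W_v(\ga)\ll\sum_{s\in S}\sum_\ga|F(s\ga)-F(\ga)|\,W_v(\ga),
\end{equation}
with a constant independent of $v$ and $F$.
\end{prop}
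\begin{proof}
Let $\lambda$ be a signed measure with bounded density with respect to $\nu_0$. For small $t>0$, the measure $\nu_0+t(\lambda-\lambda(1)\nu_0)$ is a probability measure. The hypothesis therefore gives
\begin{equation}\label{signed}
\|\lambda-\lambda(1)\nu_0\|_{-\ka}\ll D_\ka(\lambda).
\end{equation}
Since $\La\subset\op{supp}\nu_0$, the Dirac mass at any point of $\La$ is a $\|\cdot\|_{-\ka}$-limit of such measures. So \eqref{signed} holds for all finitely supported $\lambda$ on $\La$.

Let $v=\lim v_j$ and $x=\lim x_j$ be as in the definition of $\mathcal T$, and set $\Sigma=\op{supp}F$. Choose $x_j'\in\La$ such that $r_j:=d(x_j,x_j')\in(0,1/j)$ and the direction from $x_j$ to $x_j'$ is within $1/j$ of $v_j$. We may take $r_j$ so small that, for $\ga\in\Sigma$, the distance $d(\ga x_j,\ga x_j')$ is less than a third of the distance between any two distinct points of $\Sigma\{x_{j-1},x_j,x_{j+1}\}$. Put
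$$\Delta_j=r_j^{-\ka}(\delta_{x_j}-\delta_{x_j'})\quad\text{and}\quad\lambda_j(u)=\sum_\ga F(\ga)\,(\Delta_j-\Delta_{j+1})(\pi(\ga^{-1})u).$$
For each $\ga\in\Ga$,
\begin{equation}\label{dip}
\Delta_j(\pi(\ga^{-1})u)=e^{-c(\ga,x_j)}\,\frac{u(\ga x_j)-u(\ga x_j')}{r_j^\ka}+u(\ga x_j')\,\Delta_j(e^{-c(\ga,\cdot)}).
\end{equation}
As $j\to\infty$, the number $\Delta_j(e^{-c(\ga,\cdot)})$ converges: to $0$ if $\ka<1$, and to a directional derivative if $\ka=1$. So the last terms of \eqref{dip} for $j$ and $j+1$ differ by $o(1)\|u\|_\ka$. Since $d(\ga x_j,\ga x_j')/r_j\to\|d\ga(v)\|$, the first term is at most $(W_v(\ga)+o(1))\|u\|_\ka$ in absolute value. It follows that $\lambda_j(1)\to0$. Moreover,
$$\lambda_j(\pi(s)u-u)=\sum_\ga(F(s\ga)-F(\ga))\,(\Delta_j-\Delta_{j+1})(\pi(\ga^{-1})u).$$
By \eqref{def2}, $\limsup D_\ka(\lambda_j)$ is thus bounded by a constant times the right side of \eqref{isop}.

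Now test $\lambda_j$ against $u_j=d(\cdot,\,\Sigma x_j'\cup\Sigma x_{j+1})^\ka$, whose norm is at most $1+(\op{diam}Y)^\ka$. The points $x_j$ and $x_{j+1}$ are free and lie in distinct orbits. By the choice of $r_j$ and $r_{j+1}$, for $\ga\in\Sigma$ we have $u_j(\ga x_j')=u_j(\ga x_{j+1})=0$ and
$$u_j(\ga x_j)=d(\ga x_j,\ga x_j')^\ka,\qquad u_j(\ga x_{j+1}')=d(\ga x_{j+1},\ga x_{j+1}')^\ka.$$
Hence $\lambda_j(u_j)\to2\sum_\ga F(\ga)W_v(\ga)$ by \eqref{dip}, and \eqref{signed} gives the claim.
\end{proof}

\subsection*{Proof of Theorem \ref{char}(1)}
One direction is Theorem \ref{main}(1). Suppose that \eqref{stab} holds but $\Ga$ is not $\theta$-Anosov. Choose a non-conical point $x\in\lt$ and a vector $v\in\mathcal T$ at $x$. Set
$$\ell(\ga):=\sum_{\alpha\in\theta}\omega_\alpha(\mu(\ga)-\sigma(\ga,x)).$$
Each summand is non-negative by \eqref{tits}. As $\psi$ is a linear combination of the $\omega_\alpha$, we deduce from \eqref{der} that for some $C_2>0$,
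\begin{equation}\label{Wbound}
W_v(\ga)\ll e^{C_2\ell(\ga)-\psi(\mu(\ga))}.
\end{equation}

We claim that $\ell(s\ga)-\ell(\ga)\to0$ as $\ga\to\infty$, for each $s\in S$. It suffices to consider a sequence with $\ga_j\to z$ and $\ga_j^{-1}\to y$. Then $\ga_jx\to z$. This follows from Lemma \ref{contr}(1) if $y\ne x$, and from the fact that $x$ is not conical if $y=x$. By Lemma \ref{contr}(3),
$$\ell(s\ga_j)-\ell(\ga_j)=\omega(\mu(s\ga_j)-\mu(\ga_j))-\omega(\sigma(s,\ga_jx))\to0,$$
as claimed.

Given $\e>0$, choose $T$ larger than $\ell(\ga)$ and $\ell(s\ga)$ for the finitely many pairs $(s,\ga)$ with $|\ell(s\ga)-\ell(\ga)|>\e$. Define
$$F(\ga)=\exp\big(-C_2\max(\ell(\ga)-T,0)-\e|\ga|\big).$$
Then $|\log F(s\ga)-\log F(\ga)|\le(C_2+1)\e$ for all $s$ and $\ga$. Since $|\psi(\mu(\ga))|\ll|\ga|$ and $\psi$ is critical, \eqref{Wbound} shows that $\sum_\ga F(\ga)W_v(\ga)<\infty$. By truncation and dominated convergence, \eqref{isop} applies to $F$. It gives $1\ll e^{(C_2+1)\e}-1$, which is false for small $\e$. \qed

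\subsection*{The H\"older exponent on the Furstenberg boundary}

\begin{prop}\label{ex}
Let $G=\op{PSL}_2(\mathbb R)\times\op{PSL}_2(\mathbb R)$ and let $\theta$ consist of the root of the first factor. There is a Zariski dense $\theta$-Anosov subgroup of $G$ for which the estimate of Theorem \ref{main}(2) fails with $\ka=1$.
\end{prop}
\begin{proof}
Let $\Ga_1<\op{PSL}_2(\mathbb R)$ be a convex cocompact Schottky group with free generators $g,h$, limit set $\La_1$ and critical exponent $\delta$. Let $\iota:\Ga_1\to\op{PSL}_2(\mathbb R)$ send $g$ to an irrational rotation and $h$ to a hyperbolic element. The graph $\Ga$ of $\iota$ is $\theta$-Anosov. It is Zariski dense by Goursat's lemma, since $\iota$ has Zariski dense image and is not the restriction of an automorphism.

Let $x\in\La_1$ be the attracting fixed point of $g$. The limit set $\La\subset\F=\mathbb S^1\times\mathbb S^1$ meets $\{x\}\times\mathbb S^1$ and is invariant under $(g,\iota(g))$. It therefore contains this circle, and so $\La=\La_1\times\mathbb S^1$. Hence for each $z\in\mathbb S^1$, a unit vector $v_z$ at $(x,z)$ tangent to the second factor belongs to $\mathcal T$. For $\ka=1$ and the normalized Lebesgue measure $dz$,
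$$W_{v_z}(\ga)=|\ga'(x)|^\delta\,|\iota(\ga)'(z)|\quad\text{and}\quad\int W_{v_z}(\ga)\,dz=|\ga'(x)|^\delta.$$

Take $S=\{g^{\pm1},h^{\pm1}\}$, and let $F_n$ be the indicator function of the set of reduced words of length at most $n$ which end in $g$. By the shadow lemma, the sum of $|\ga'(x)|^\delta$ over the reduced words of length $k$ ending in $g$ lies between two positive constants independent of $k\ge1$. If $F_n(s\ga)\ne F_n(\ga)$, then either $\ga\in\{e,g\}$, or $\ga$ ends in $g$ and has length $n$ or $n+1$. Integrating \eqref{isop} for $F_n$ and $v_z$ over $z$ would thus give $n\ll1$. So the hypothesis of Proposition \ref{iso} fails.
\end{proof}

\end{document}
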